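\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Pf}{\operatorname{Pfaff}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{On the decomposition of global conformal invariants with non-polynomial integrands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alexakis proved that a polynomial in the curvature tensor whose integral is conformally invariant is a polynomial in the Weyl tensor plus a multiple of the Pfaffian. He later proved the Deser--Schwimmer conjecture, which allows derivatives of the curvature. We study both statements for integrands that are not polynomials.

The first statement extends to every locally bounded measurable function of the curvature, in every dimension, with no assumption of homogeneity. The second holds for all continuous integrands of weight $-n$ if and only if $n\le4$. For each $n\ge5$ we construct a continuous semialgebraic counterexample.
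\end{abstract}

\section{Introduction}

Fix a dimension $n\ge2$, and let $\mathcal J^k$ be the space of $k$-jets at the origin of Riemannian metrics on $\R^n$. By a {\it scalar invariant of order $k$} we mean a locally bounded Borel function $P$ on $\mathcal J^k$ that is unchanged by orientation-preserving changes of coordinates. It defines a function $P(g)$ on every oriented Riemannian $n$-manifold. An invariant of order $2$ is thus an $SO(n)$-invariant function $F(R)$ of the curvature tensor.

We call $P$ {\it even} if it does not depend on the orientation, and {\it polynomial} if it is a linear combination of complete contractions of the tensors $\nabla^jR$. It has {\it weight $-n$} if $P(t^2g)=t^{-n}P(g)$ for all constants $t>0$. A {\it local conformal invariant} is a scalar invariant $U$ with $U(e^{2\phi}g)=e^{-n\phi}U(g)$ for all functions $\phi$. We call $P$ a {\it global conformal invariant} if, on some closed oriented $n$-manifold $M$,
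\begin{equation}\label{glob}
\int_MP(e^{2\phi}g)\,dV_{e^{2\phi}g}=\int_MP(g)\,dV_g\qquad\text{for all $g$ and $\phi$.}
\end{equation}
The following prediction was made in \cite{DS}.

\begin{conjecture}[Deser--Schwimmer]\label{conj}
Let $n$ be even, and let $P$ be a polynomial global conformal invariant of weight $-n$. Then
\begin{equation}\label{ds}
P(g)=U(g)+\dv T(g)+c\cdot\Pf(R),
\end{equation}
where $U$ is a polynomial local conformal invariant, $T$ is a polynomial natural vector field, $c$ is a constant and $\Pf(R)$ is the Chern--Gauss--Bonnet integrand.
\end{conjecture}

Alexakis first settled the case of polynomials in the undifferentiated curvature \cite{A1}, \cite[Theorem 1]{A2}. In that case $T=0$ and $U$ is a polynomial in the Weyl tensor $W$. He then proved the whole conjecture \cite{A3}.

Many conformally invariant integrals lie outside these results. Examples are $\int|W|^{n/2}$ when $4\nmid n$, and the integrals of homogeneous functions of degree $n/2$ in the eigenvalues of $W$. Our first theorem removes from \cite[Theorem 1]{A2} the assumptions of polynomiality, weight, evenness and even dimension. We put $\Pf=0$ for odd $n$.

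\begin{theorem}\label{main}
Let $n\ge2$, and let $F(R)$ be a global conformal invariant of order $2$. Then there are a constant $c$ and a locally bounded, $SO(n)$-invariant Borel function $f$ of the Weyl tensor, positively homogeneous of degree $n/2$, such that
\begin{equation}\label{mainEq}
F(R)=f(W)+c\cdot\Pf(R)
\end{equation}
almost everywhere on every oriented Riemannian $n$-manifold. If $F$ is continuous, then $f$ can be taken continuous and (\ref{mainEq}) holds identically.
\end{theorem}

One would now like to allow derivatives as well, and ask whether (\ref{ds}) holds for all continuous integrands. The next two theorems answer this question in every dimension.

\begin{theorem}\label{low}
Let $2\le n\le4$, and let $P$ be a continuous global conformal invariant of weight $-n$ and of any order. Then
\[
P=U+a\cdot\Delta\Scal+c\cdot\Pf(R),
\]
where $U$ is a continuous local conformal invariant, $a$ and $c$ are constants, and $a=0$ unless $n=4$.
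\end{theorem}

\begin{theorem}\label{counter}
Let $n\ge5$. There is an even, continuous, semialgebraic scalar invariant $P$ of weight $-n$ with the following properties.
\begin{enumerate}
\item It satisfies (\ref{glob}) on every closed $n$-manifold.
\item If $U$ is a continuous local conformal invariant and $M$ is a closed oriented $n$-manifold, then $\int_M(P-U)(g)\,dV_g$ is not independent of $g$.
\item If $n\ge6$, the same is true for every locally bounded Borel $U$.
\end{enumerate}
\end{theorem}

In particular this $P$ has no decomposition (\ref{ds}), for any notion of divergence that integrates to zero. The obstruction comes from the zeros of the Weyl tensor: where $W\ne0$, one can evaluate any $P$ in the metric $|W|g$ and so obtain a pointwise invariant expression.

We now describe the related results. The strongest is the theorem of \cite{A3}.

\begin{theorem}[Alexakis]\label{alex}
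Conjecture \ref{conj} holds for every polynomial $P$ of weight $-n$ that satisfies (\ref{glob}) on all closed $n$-manifolds.
\end{theorem}

Theorems \ref{main}--\ref{counter} do not use it, so Section 3 also gives a short independent proof of \cite[Theorem 1]{A2}. Combining Theorem \ref{alex} with our method gives a statement that contains it.

\begin{corollary}\label{cor}
Let $n$ be even, and let $P$ be an even global conformal invariant of weight $-n$ and of any order. Assume one of the following:
\begin{enumerate}
\item $P=F(R)+Q$, with $Q$ polynomial of weight $-n$ and $F$ of order $2$;
\item $P$ is of class $C^l$ for an integer $l\ge\max(n/3,\,n/2-2)$.
\end{enumerate}
Then $P-f(W)$ agrees almost everywhere on each manifold with an expression (\ref{ds}), where $f$ is as in Theorem \ref{main} and $U$, $T$ are polynomial.
\end{corollary}

The precursors of Theorem \ref{alex} are due to Gilkey \cite{G1}, for integrals independent of the metric, and to Branson, Gilkey and Pohjanpelto \cite{BGP}, for locally conformally flat metrics. A cohomological approach appears in \cite{BFL}, and versions for submanifolds in \cite{MN,CGKTW}. These works deal with polynomial invariants. Smooth invariants were studied in \cite{E,G2,An}. A smooth invariant of fixed weight is polynomial \cite{E}, so the new integrands considered here are necessarily not smooth.

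Two questions are not settled here. We do not know whether, for $n\ge5$, an unbounded $U$ that is integrable on each manifold always suffices. We also do not know the least $l$ for which a decomposition with continuous $U$ holds for all $P$ of class $C^l$.

\section{Formulas and an outline of the proofs.}

Let $\mathcal R$ be the space of algebraic curvature tensors on $\R^n$. We have $\mathcal R=\mathcal W\oplus\mathcal S$, where $\mathcal W$ consists of the Weyl tensors and $\mathcal S$ of the Kulkarni--Nomizu products $\delta\odot A$ with $A$ symmetric. If $\hat g=e^{2\phi}g$, then in orthonormal frames
\begin{equation}\label{law}
\hat R=e^{-2\phi}(R+\delta\odot A),\qquad A=-\nabla^2\phi+d\phi\otimes d\phi-\tfrac12|d\phi|^2g.
\end{equation}
For $n\ge3$, the tensor $A$ is the difference of the Schouten tensors of $\hat g$ and $g$. Following \cite{A1}, we put
\[
I_g(\phi)=e^{n\phi}P(e^{2\phi}g)-P(g).
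\]
Then
\begin{equation}\label{cocycle}
I_g(\phi+\psi)=I_g(\phi)+e^{n\phi}I_{\hat g}(\psi).
\end{equation}

In normal coordinates, let $\gamma_j$ ($j\ge2$) and $\phi_j$ ($j\ge1$) be the Taylor terms of degree $j$ of $g$ and $\phi$. They range freely over vector spaces, and we assign them the degree $j$. If $P$ has weight $-n$, then $P$ and $I$ are homogeneous of degree $n$ in these variables, and $I$ does not depend on $\phi(0)$. We often use that a continuous homogeneous function vanishes if its degree is negative, and is constant if its degree is zero.

All the proofs start from the fact that $I$ is a null Lagrangian in the pair $(g,\phi)$. This forces $I$ to be polynomial in its highest derivatives, however irregular $P$ may be. For order $2$, the problem then becomes a short algebraic one. For $n\le4$, homogeneity leaves so few terms in $I$ that they can be listed.

For $n\ge5$ we use the same rigidity as an obstruction. We construct a singular divergence $N$ whose conformal variation is continuous, and a continuous $P$ with the same variation. A decomposition of $P$ would give a bounded null Lagrangian with that variation, and we show that there is none.

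\subsection{Useful Lemmas.}

A {\it Lagrangian} of order $k$ is a locally bounded Borel function $L(x,u,\partial u,\dots,\partial^ku)$, where $x$ lies in an open subset of $\R^n$ and $u$ in an open convex subset of a vector space $E$. It is {\it null} if its integral over a ball is unchanged by compactly supported changes of the smooth map $u$.

Any metric on a closed ball can be transplanted into $M$. Hence (\ref{glob}) implies that $I_g(\phi)\sqrt{\det g}$ is null in $u=(g,\phi)$. Likewise, if $\int_MP(g)\,dV_g$ is independent of $g$, then $P(g)\sqrt{\det g}$ is null.

The first lemma adapts to our setting the classical rank-one property of null Lagrangians; see Ball, Currie and Olver \cite{BCO}.

\begin{lemma}\label{null}
Let $L$ be a Lagrangian of order $k\ge1$.

(a) If $L$ is continuous and null, it is a polynomial in $\partial^ku$ with continuous coefficients. It is affine in each direction $a\otimes\xi^{\otimes k}$, where $a\in E$ and $\xi\in\R^n$.

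(b) Suppose $L+Q$ is null, where $Q$ is a polynomial in $\partial u,\partial^2u,\dots$ with coefficients smooth in $u$. Then $L$ agrees almost everywhere with a polynomial of bounded degree in $\partial^ku$.

(c) Suppose $L$ is null, independent of $x$, and satisfies
\[
L(u,t\partial u,\dots,t^k\partial^ku)=t^nL(u,\partial u,\dots,\partial^ku)\qquad(t>0).
\]
Then $L$ agrees almost everywhere with a Lagrangian of order $n$ that is affine in $\partial^nu$. If $L$ is continuous, this holds everywhere, and the coefficients of $\partial^nu$ depend only on $u$.
\end{lemma}

{\it Proof:} In (a) and (c) put $Q=0$. Replace $x$ by $x+y$ and $u$ by $u+q$, where $y\in\R^n$ and $q$ is an $E$-valued polynomial of degree at most $k$. Average over $(y,q)$ against a smooth approximate identity. For $(x,u)$ in any given compact set, this gives smooth Lagrangians $L_\eps$ and $Q_\eps$ with null sum. The $L_\eps$ are locally uniformly bounded and converge to $L$ in $L^1_{loc}$. The convergence is locally uniform if $L$ is continuous.

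The Euler--Lagrange expression of $L_\eps+Q_\eps$ vanishes. Linearize it and take the terms of order $2k$. For $v=a\otimes\xi^{\otimes k}$, we find that $\partial_v^2L_\eps$ is a polynomial in the derivatives of $u$. Its degree is bounded in terms of $Q$, and it is zero if $Q=0$. These directions $v$ contain a basis, so $L_\eps$ is a polynomial of bounded degree in $\partial^ku$. This property passes to the limit. The coefficients are recovered by integrating against test functions of $\partial^ku$, so they are locally bounded, and continuous if $L$ is. This proves (a) and (b).

In (c), homogeneity gives
\[
|L_\eps|\le C\Big(1+\sum_j|\partial^ju|^{1/j}\Big)^n
\]
locally in $(x,u)$. Thus $L_\eps$ has degree at most $n/k$ in $\partial^ku$. If $k>n$, then $L_\eps$ has order $k-1$, and we repeat the argument. We reach order $n$ and degree at most one, and let $\eps\to0$. The coefficients of $\partial^nu$ are homogeneous of degree zero, which gives the last claim. $\Box$

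\begin{lemma}\label{generic}
Let $D$ be an invariant of order $2$ that vanishes almost everywhere on $\mathcal R$. Let $g$ and $\phi$ be given on $M$, and let $B\subset M$ be a closed ball or the empty set. There are metrics $g_i\to g$ in $C^\infty$, equal to $g$ on $B$, such that $D(g_i)=D(e^{2\phi}g_i)=0$ almost everywhere on $M\setminus B$.
\end{lemma}

{\it Proof:} Choose a smooth $\chi\ge0$ with zero set $B$. Choose finitely many symmetric tensors $h_j$ whose $2$-jets span at each point, and put $g_s=g+\chi\sum s_jh_j$. For $x\notin B$, the curvatures at $x$ of $g_s$ and $e^{2\phi}g_s$, in orthonormal frames, are submersions in $s$. By Fubini's theorem, almost every small $s$ has the required property. $\Box$

\medskip
Let $R'(h)$ and $W'(h)$ be the linearizations of the curvature and Weyl tensors at the Euclidean metric $\delta$. For $0\le2p<n$, the Lovelock tensor
\[
(E_p)^a_b=\delta^{aa_1\dots a_{2p}}_{bb_1\dots b_{2p}}R_{a_1a_2}{}^{b_1b_2}\cdots R_{a_{2p-1}a_{2p}}{}^{b_{2p-1}b_{2p}}
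\]
is nonzero, symmetric, and divergence-free by the Bianchi identity. We need the following variant of Lovelock's theorem \cite{L}.

\begin{lemma}\label{love}
Let $T:\mathcal R\to S^2\R^n$ be an $SO(n)$-equivariant homogeneous polynomial of degree $p$. Suppose that $\partial_a\partial_b[T^{ab}(R'(h))]=0$ for all $h$. Then $T=0$ if $2p\ge n$, and $T$ is a multiple of $E_p$ if $2p<n$.
\end{lemma}

{\it Proof:} View $T$ as a symmetric multilinear map, and put
\[
\Sigma(\zeta,\xi_1,\eta_1,\dots,\xi_p,\eta_p)=\zeta_a\zeta_b\,T^{ab}\big((\xi_1\wedge\eta_1)^{\otimes2},\dots,(\xi_p\wedge\eta_p)^{\otimes2}\big).
\]
The tensors $(\xi\wedge\eta)^{\otimes2}$ span $\mathcal R$, so $\Sigma$ determines $T$. Apply the hypothesis to $h=\sum c_ie^{\xi_i\cdot x}\eta_i\otimes\eta_i$. The coefficient of $c_1\cdots c_p$ shows that $\Sigma=0$ when $\zeta=\sum\xi_i$.

Replacing $(\xi_i,\eta_i)$ by another basis of the same plane only rescales $\Sigma$. By continuity, $\Sigma=0$ whenever $\zeta$ lies in the span of all the $\xi_i,\eta_i$. This gives $T=0$ if $2p\ge n$.

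Let $2p+1\le n$. Every dependent $(2p+1)$-tuple is a limit of tuples of the kind just described, so $\Sigma$ vanishes on dependent tuples. Moreover $\Sigma$ is $O(n)$-invariant: this is automatic if $2p+1<n$, and follows from invariance under $-\mathrm{Id}$ if $2p+1=n$.

Thus $\Sigma$ is a polynomial in the entries of the Gram matrix, which are algebraically independent. The Gram determinant is irreducible, and the Gram matrices of dependent tuples are Zariski dense in its zero set. Hence it divides $\Sigma$. Both are quadratic in each vector, so the quotient is constant. The solutions $T$ therefore form a space of dimension at most one, which contains $E_p$. $\Box$

\section{The easier step: Proof of Theorem \ref{main}.}

{\it Step 1: Reduction to polynomials.} Fix the $1$-jet of $(g,\phi)$ at a point. Then the pair $(R,\delta\odot A)$ in (\ref{law}) is a surjective affine function of $(\partial^2g,\partial^2\phi)$. By Lemma \ref{null}(b), for almost every $t$ the function
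\begin{equation}\label{pit}
(R,B)\longmapsto e^{nt}F(e^{-2t}(R+B))-F(R)\qquad\text{on }\mathcal R\times\mathcal S
\end{equation}
agrees almost everywhere with a polynomial of bounded degree. This function depends continuously on $t$ in $L^1_{loc}$, so the same holds for every $t$.

Take $t=0$ and fix a generic value of the $\mathcal S$-component of $R$. We obtain
\begin{equation}\label{fG}
F(R)=f_1(W)+G_1(R)\quad\text{almost everywhere on $\mathcal R$,}
\end{equation}
where $G_1$ is a polynomial, which we normalize to vanish on $\mathcal W$. This determines $G_1$, so $G_1$ is $SO(n)$-invariant. By averaging $F-G_1$ over the unit ball of $\mathcal S$, we may take $f_1$ invariant, Borel and locally bounded.

By (\ref{pit}), the function $e^{nt}f_1(e^{-2t}W)-f_1(W)$ agrees almost everywhere with a polynomial $\pi_t$ of bounded degree, continuous in $t$. Its part of degree $m$ satisfies
\[
\pi^m_{t+s}=\pi^m_t+e^{(n-2m)t}\pi^m_s.
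\]
If $2m\ne n$, symmetry in $s,t$ gives $\pi_t^m=(e^{(n-2m)t}-1)C_m$ for an invariant polynomial $C_m$. If $2m=n$, then $\pi^m_t=-2tH$ for an invariant polynomial $H$ of degree $n/2$. For odd $n$ put $H=0$.

It follows that $f_1-\sum C_m-H\log|W|$ agrees almost everywhere with a function $f_0$ that is homogeneous of degree $n/2$. By averaging along rays, we may take $f_0$ invariant, Borel and locally bounded. With $G=G_1+\sum C_m$, we have
\begin{equation}\label{form}
F=f_0(W)+H(W)\log|W|+G(R)\quad\text{almost everywhere on $\mathcal R$.}
\end{equation}

{\it Step 2: The polynomial part.} The term $f_0(W)$ is a local conformal invariant. The variation $I$ of $H\log|W|+G$ is $-2\phi H$ plus the variation of $G$, so it is a smooth function of the jets of $g$ and $\phi$. Apply Lemma \ref{generic} with $B=\emptyset$ to the difference of the two sides of (\ref{form}), and let $g_i\to g$. This shows that $H\log|W|+G$ satisfies (\ref{glob}).

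Let $G_m$ be the part of $G$ of degree $m$. Define $T_m$ by $T_m^{ab}A_{ab}=dG_m(\delta\odot A)$. Differentiate (\ref{glob}) at $\phi=0$, integrate by parts, and separate the weights. We find, for all metrics,
\begin{equation}\label{EL}
\nabla_a\nabla_bT_m^{ab}=\begin{cases}(n-2m)G_m,&2m\ne n,\\-2H,&2m=n.\end{cases}
\end{equation}

Take $g=\delta+\eps h$. The right side is $O(\eps^m)$, whereas $T_m$ has degree $m-1$. So $T_m$ satisfies the hypothesis of Lemma \ref{love} when $m\ge1$, and $T_0=0$. Each $T_m$ is therefore divergence-free. Now (\ref{EL}) gives $H=0$, and $G_m=0$ for $2m\ne n$.

For even $n$, the tensor $T_{n/2}$ is a multiple of $E_{n/2-1}$. The same reasoning applies to the Pfaffian. Its multiple is nonzero, because the Pfaffian does not vanish on the round sphere. Hence $G-c\Pf$ depends only on $W$ for a suitable $c$. Absorbing it into $f_0$, we conclude that
\[
D:=F-f_0(W)-c\Pf(R)
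\]
vanishes almost everywhere on $\mathcal R$. If $F$ is continuous, then $F-c\Pf$ is everywhere independent of the $\mathcal S$-component and homogeneous of degree $n/2$. This finishes the proof in that case.

\medskip
{\it Step 3: The exceptional set.} The curvature of a given metric may lie in a null subset of $\mathcal R$, so the Borel case needs one more argument. The invariant $D$ satisfies (\ref{glob}). By Lemma \ref{generic}, its variation $I_g(\phi)$ has integral zero over every closed ball. Thus, for all $g$ and $\phi$,
\begin{equation}\label{ae}
e^{n\phi}D(e^{2\phi}g)=D(g)\quad\text{almost everywhere.}
\end{equation}
This statement is local, so it holds on every oriented manifold.

For $W\in\mathcal W$, consider the function
\[
(t,B)\longmapsto e^{nt}D(e^{-2t}(W+B))\qquad\text{on }\R\times\mathcal S.
\]
If it is almost everywhere constant, let $f_2(W)$ be that constant. Otherwise put $f_2(W)=0$. Then $f_2$ is Borel, locally bounded, invariant and homogeneous of degree $n/2$.

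Fix $g$ on a coordinate ball, and let $\phi$ in (\ref{ae}) run over the quadratic polynomials. By Fubini's theorem and (\ref{law}), $D(R)=f_2(W)$ at almost every point. Hence (\ref{mainEq}) holds with $f=f_0+f_2$. $\Box$

\medskip
{\it Proof of Corollary \ref{cor}:} In the first case, Lemma \ref{null}(b) still gives (\ref{fG}). By uniqueness, $G_1$ is even and homogeneous of degree $n/2$, and we may take $f_1$ homogeneous too. As in Step 2, $G_1+Q$ satisfies (\ref{glob}). For a polynomial invariant this is equivalent to a local identity, so it holds on all closed manifolds. Apply Theorem \ref{alex} to $G_1+Q$ and Theorem \ref{main} to $F-G_1$.

In the second case, every derivative of $P$ of order $l$ in the variables $\gamma_3,\gamma_4,\dots$ is homogeneous of degree at most $n-3l\le0$, and so is constant. Thus $P$ is a polynomial in these variables, with coefficients that are $C^l$ functions of $\gamma_2$. The terms of the form $A(\gamma_2)\gamma_3$ vanish by invariance under $-\mathrm{Id}$. The coefficient of any other nonconstant monomial is homogeneous in $\gamma_2$, of ordinary degree at most $n/2-2\le l$, and so is a polynomial. We are therefore in the first case. $\Box$

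\section{Low dimensions: Proof of Theorem \ref{low}.}

By Lemma \ref{null}(c), $I$ has order $n$, and its part of order $n$ is a linear function of $(\gamma_n,\phi_n)$ with constant coefficients. Since $I_g(0)=0$, this part involves only $\phi_n$. By $SO(n)$-invariance it is a multiple of the leading part of $\Delta\phi$ if $n=2$, zero if $n=3$, and a multiple of the leading part of $\Delta^2\phi$ if $n=4$. We remove it by subtracting from $P$ a multiple of $\Pf(R)$ if $n=2$, and a multiple of $\Delta\Scal$ if $n=4$. Then $I$ has order $n-1$. We must show that $I=0$, after one further subtraction when $n=4$.

By Lemma \ref{null}(a), a continuous null Lagrangian of first order in one scalar function is affine in its gradient. We use this in all three cases.

\medskip
{\it The case $n=2$.} Here $I$ is a function of $\phi_1$ alone. It is affine and homogeneous of degree $2$, so it is zero.

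\medskip
{\it The case $n=3$.} By Lemma \ref{null}(a) and homogeneity, $I$ is affine in $(\gamma_2,\phi_2)$. Its coefficients are homogeneous functions of $\phi_1$ of positive degree. So $I_g(\psi)$ vanishes wherever $d\psi=0$. By (\ref{cocycle}), $I$ has order one in $\phi$, and hence $I_g(\phi)=b^a(R)\nabla_a\phi$. The vector $b$ is affine in $R$ and has degree $2$, so it is linear in $R$. There is no nonzero $SO(3)$-equivariant linear map $\mathcal R\to\R^3$, so $I=0$.

\medskip
{\it The case $n=4$.} Now $I$ is affine in $(\gamma_3,\phi_3)$. Where $d\phi=0$, invariance under $-\mathrm{Id}\in SO(4)$ eliminates these variables, so there $I=I_0(R,\nabla^2\phi)$. By (\ref{cocycle}), $I$ has order two in $\phi$ at all points.

Apply Lemma \ref{null}(a) with $g$ fixed. It shows that $I$ is a polynomial in $\phi_2$. By homogeneity its degree is at most two, and its quadratic part has constant coefficients. That part is invariant and vanishes on the matrices $\xi\otimes\xi$, so it is a multiple of $(\Delta\phi)^2-|\nabla^2\phi|^2$. We remove it by subtracting a multiple of the Pfaffian.

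Thus $I_0(R,A)=w^{ab}(R)A_{ab}$, and $I$ is affine in $\nabla^2\phi$. Apply (\ref{cocycle}) at a point where $\phi=0$ and $d\psi=0$. It shows that the coefficient of $\nabla^2\phi$ in $I_g(\phi)$ equals $w(\hat R)$. This coefficient does not depend on $\nabla^2\phi$. By (\ref{law}), $w$ therefore depends only on $W$, and the coefficient is $w(W)$.

For fixed $g$, we have obtained a null Lagrangian of the form
\[
\tilde w^{ab}(x)\partial_a\partial_b\phi+\tilde b(x,\partial\phi)
\]
with $\tilde w$ and $\tilde b$ continuous. Mollify it in $x$ and subtract $\partial_a(\tilde w^{ab}_\eps\partial_b\phi)$. The result is null and of first order, so $\tilde b_\eps$ is affine in $\partial\phi$. The same then holds for $\tilde b$. Hence
\[
I_g(\phi)=w^{ab}\nabla_a\nabla_b\phi+b^a\nabla_a\phi.
\]

The vector $b$ has degree $3$ and is affine in $\gamma_3$. By homogeneity and invariance under $-\mathrm{Id}$, it is linear in $\nabla R$ with constant coefficients. By the Bianchi identities, it is a multiple of $\nabla\Scal$.

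Since $I_g$ is linear, (\ref{cocycle}) says that $e^{4\phi}I_{\hat g}(\psi)=I_g(\psi)$. At a point where $\phi=0$, this gives
\[
\hat b^a=b^a+2w^{ab}\nabla_b\phi-(\operatorname{tr}w)\nabla^a\phi.
\]
The transformation law of $\nabla\Scal$ involves third derivatives of $\phi$, so $b=0$. Then $2w=(\operatorname{tr}w)g$. Taking the trace gives $w=0$, and so $I=0$. $\Box$

\section{The harder step: Proof of Theorem \ref{counter}.}

Put $k=n-4\ge1$ and $w_j=\nabla^jW$. Let $Z$ be the conformally invariant set of jets on which $w_0=\dots=w_{k-1}=0$, and put
\[
\sigma=\sum_{j<k}|w_j|.
\]
A hat marks quantities computed from $\hat g=e^{2\phi}g$. The construction depends on a small rational number $\beta\in(0,\frac12)$, which is chosen in Subsection \ref{test}. Constants implied by $\lesssim$ depend only on $n$ and $\beta$ unless stated otherwise.

\subsection{Jets that are bounded in two scales.}

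We use the one-parameter group of M\"obius maps
\[
\psi_t(x)=\Omega_t(x)\,(x-t|x|^2e_1),\qquad \Omega_t(x)=(1-2tx_1+t^2|x|^2)^{-1}.
\]
They satisfy $\psi_t^*\delta=\Omega_t^2\delta$, $\psi_t(0)=0$ and $D\psi_t(0)=\mathrm{Id}$. On covariant tensors put $\rho_t=\Omega_t^{-2}\psi_t^*$. Then $\rho_t\delta=\delta$ and $W(\rho_tg)=\rho_tW(g)$. On Taylor series $\rho_t=e^{t\kappa}$, where the linear operator $\kappa$ raises the degree by one. We need the following fact.

\begin{quote}
$(*)$ If $V\ne0$ is a covariant $4$-tensor with polynomial components and $t\ne0$, then the Taylor series of $\rho_tV$ at $0$ does not terminate.
\end{quote}
Indeed, $\rho_tV$ is nonzero and has rational components. Its norm $\Omega_t^2|V\circ\psi_t|$ tends to zero at infinity, so it is not a polynomial.

For an integer $K>7k$, put $\|g\|=\max_{j\le K}|\nabla^jR(0)|^{1/(j+2)}$. Call a pair $(g,\phi)$ {\it bounded} if $\phi(0)=0$ and $\|g\|,\|\hat g\|\le1$, and write $\Lambda=1+|d\phi(0)|$. Equation (\ref{law}) expresses $\nabla^2\phi$ in terms of $d\phi$ and the two Schouten tensors. Differentiating it, we obtain for bounded pairs, at the origin,
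\begin{equation}\label{jets}
|\nabla^i\phi|\lesssim\Lambda^i\quad(i\le K+2),\qquad
|\hat w_j-w_j|\lesssim\sum_{i<j}\Lambda^{j-i}|w_i|\quad(j\le K).
\end{equation}
The same holds with $g$ and $\hat g$ exchanged.

\begin{lemma}\label{two}
The integer $K$ can be chosen so that $\sigma+\hat\sigma\lesssim\Lambda^{-6k}$ for all bounded pairs.
\end{lemma}

{\it Proof:} Put $m=7k$. Consider the linear map that sends a polynomial $4$-tensor $V$ of degree at most $m$ to the Taylor coefficients of $\rho_{-1/2}V$ of degrees greater than $m$. It is injective by $(*)$. Its domain has finite dimension, so it remains injective if we keep only the degrees $m+1,\dots,K$, for some $K$. Fix this $K$.

It suffices to show that $\tau:=\sum_{j\le m}|w_j|\Lambda^{-j}\lesssim\Lambda^{-m-1}$. If this fails, there is a sequence of bounded pairs with $\tau\Lambda^{m+1}\to\infty$. Then $\ell=|d\phi(0)|\to\infty$.

Rescale to $g'=\ell^2g$, and take normal coordinates for $g'$ in which $d\phi(0)=dx_1$. The curvatures of $g'$ and $e^{2\phi}g'$ tend to zero at the origin, with their first $K$ derivatives. So the $(K+2)$-jet of $g'$ tends to that of $\delta$. By (\ref{law}), the $(K+2)$-jet of $\phi$ tends to that of $\log\Omega_{1/2}$.

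The tensor $V'=\ell^2\tau^{-1}W(g')$ satisfies $|\nabla^jV'|_{g'}=\tau^{-1}\ell^{-j}|w_j|$ at the origin. The sum of these norms over $j\le m$ tends to $1$, and the norms with $m<j\le K$ tend to $0$. Along a subsequence, the $K$-jet of $V'$ therefore tends to a polynomial $V\ne0$ of degree at most $m$.

In the same way, the covariant derivatives of $e^{2\phi}V'$ in the metric $e^{2\phi}g'$ tend to zero in the orders $m+1,\dots,K$. Since $\psi_{1/2}$ is an isometry from $\Omega_{1/2}^2\delta$ to $\delta$, their limits are the corresponding derivatives of $\rho_{-1/2}V$ at $0$. This contradicts the choice of $K$. $\Box$

\subsection{A singular divergence with continuous variation.}

Put $q=k!$. Where $w_k\ne0$, define
\[
\mu=|w_k|^{1/(n-2)},\qquad
r=\Big(\sum_{j<k}\big(|w_j|/|w_k|\big)^{2q/(k-j)}\Big)^{1/2q},\qquad s=\mu r.
\]
Then $s^{2q}=\sum_{j<k}(|w_j|/\mu^{j+2})^{2q/(k-j)}$. Off $Z$, define
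\[
\Psi=\mu^{4-n}s^{-\beta}(1-s)_+^3,\qquad X=\tfrac12\Psi\,\nabla|w_{k-1}|^2,\qquad N=\dv X,
\]
with $\Psi=0$ where $w_k=0$. The exponents $2q/(k-j)$ are even integers, and $s\to\infty$ as $w_k\to0$ off $Z$. So $X$ is a $C^2$ function of $(w_0,\dots,w_k)$ off $Z$.

The function $N$ is even, has weight $-n$ and order $n-1$, and is affine in the derivatives of $g$ of order $n-1$. It is unbounded near $Z$. Put
\[
J_g(\phi)=e^{n\phi}N(\hat g)-N(g)\quad\text{off }Z,\qquad J_g(\phi)=0\quad\text{on }Z.
\]
Then $J$ satisfies (\ref{cocycle}).

\begin{lemma}\label{Jest}
For bounded pairs, $|J_g(\phi)|\lesssim\Lambda\,(\sigma^{1/2k}+\hat\sigma^{1/2k})$. In particular $J$ is continuous.
\end{lemma}

{\it Proof:} We work off $Z$ and regard the $w_j$ as independent tensors. Put $m_j=|w_k|r^{k-j}$, so that $|w_j|\le m_j$ for $j\le k$. The scalings $w_j\mapsto ab^{k-j}w_j$ multiply $|w_k|$ by $a$ and $r$ by $b$, and the set $\{|w_k|=r=1\}$ is compact. It follows that $|X|\lesssim\mu^nrs^{-\beta}$. It also follows that each of up to two differentiations of $X$ with respect to a variable $w_j$ costs a factor $1/m_j$ in this bound.

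By the chain rule $N=N_1+N_2$, where $N_2$ contains the terms with $w_{k+1}$, and $N_1$ is a function of $w_0,\dots,w_k$. Both vanish for $s\ge1$, and
\begin{equation}\label{N12}
|N_1|\lesssim\mu^ns^{-\beta},\qquad
\Big|\frac{\partial N_1}{\partial w_j}\Big|\lesssim\frac{\mu^ns^{-\beta}}{m_j},\qquad
|N_2|\lesssim\mu s^{1-\beta}|w_{k+1}|.
\end{equation}

Put $\Theta=\mu\min(s,1)^{1/2}$, with $\Theta=0$ where $w_k=0$. We claim that
\begin{equation}\label{theta}
|J_g(\phi)|\lesssim\Lambda(\Theta+\hat\Theta).
\end{equation}
For $N_2$ this follows at once from (\ref{N12}), since $\beta<\frac12$.

For $N_1$, fix a small constant $\eps_0>0$. Suppose first that $w_k\ne0$ and $\Lambda r\le\eps_0$. By (\ref{jets}), $|\hat w_j-w_j|\lesssim\Lambda r\,m_j$. Along the segment from $w$ to $\hat w$, the quantities $\mu$, $r$ and $s$ then change by at most a factor $2$. So $N_1(\hat w)-N_1(w)$ vanishes if $s\ge2$. If $s<2$, it is at most a constant times
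\[
\Lambda r\mu^ns^{-\beta}=\Lambda\mu^{n-1}s^{1-\beta}\lesssim\Lambda\Theta.
\]
The case $\hat w_k\ne0$, $\Lambda\hat r\le\eps_0$ is symmetric. In the remaining case, either $N_1(w)=0$, or $s<1$ and
\[
|N_1(w)|\lesssim\eps_0^{-1}\Lambda r\mu^ns^{-\beta}\lesssim\Lambda\Theta,
\]
and similarly for $\hat w$. This proves (\ref{theta}).

Finally, since $\mu\lesssim1$,
\[
\min(s,1)\lesssim\max_{j<k}\big(|w_j|/\mu^{j+2}\big)^{1/k}\lesssim\sigma^{1/k}\mu^{-2}.
\]
Thus $\Theta\lesssim\sigma^{1/2k}$, which gives the estimate. Continuity at $Z$ follows by rescaling. $\Box$

\subsection{Construction of the invariant.}

For a bounded pair put $\sigma_*=\min(\sigma,\hat\sigma)$. By (\ref{jets}), $\sigma+\hat\sigma\lesssim\Lambda^k\sigma_*$. Lemmas \ref{two} and \ref{Jest} therefore give
\begin{equation}\label{star}
\sigma+\hat\sigma\lesssim\sigma_*^{1/2},\qquad
|J_g(\phi)|\lesssim\Lambda^{3/2}\sigma_*^{1/2k}\lesssim\sigma_*^{1/4k}.
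\end{equation}
Define
\[
\Phi(g)=C_0\|g\|^n\Big(\sum_{j<k}|w_j|\,\|g\|^{-j-2}\Big)^{1/4k},
\]
with $\Phi=0$ when $\|g\|=0$. This is a continuous invariant of weight $-n$ whose zero set is $Z$. If $C_0$ is large, then
\begin{equation}\label{sandwich}
|J_g(\phi)|\le\tfrac12\big(\Phi(g)+\Phi(\hat g)\big)\qquad\text{whenever }\phi(0)=0.
\end{equation}
Indeed, off $Z$ we may rescale so that $\max(\|g\|,\|\hat g\|)=1$. One of $\Phi(g)$, $\Phi(\hat g)$ is then at least $C_0\sigma_*^{1/4k}$, and (\ref{star}) applies.

We now define
\begin{equation}\label{defP}
P(g)=\inf_\phi\big\{\Phi(e^{2\phi}g)-J_g(\phi)\big\},
\end{equation}
where the infimum is over the $(K+2)$-jets of $\phi$ with $\phi(0)=0$. By (\ref{sandwich}), $-\frac12\Phi\le P\le\Phi$. The function $P$ is even, natural, of weight $-n$, and semialgebraic by the Tarski--Seidenberg theorem. The identity (\ref{cocycle}) for $J$ gives
\begin{equation}\label{IJ}
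e^{n\phi}P(e^{2\phi}g)-P(g)=J_g(\phi).
\end{equation}

{\it Continuity of $P$.} At $Z$ this follows from $|P|\le\Phi$. Let $g$ range over a compact set of jets disjoint from $Z$, and allow the constants to depend on this set. By (\ref{sandwich}), only those $\phi$ with $\Phi(\hat g)\le3\Phi(g)$ matter in (\ref{defP}). It suffices to show that these $\phi$ stay in a bounded set.

Put $\lambda=\max(\|g\|,\|\hat g\|)\gtrsim1$, and rescale both metrics by $\lambda^2$ to obtain a bounded pair. For this pair $\sigma\gtrsim\lambda^{-k-1}$, so $\hat\sigma\gtrsim\lambda^{-2k-2}$ by (\ref{star}). If $\lambda=\|\hat g\|$, it follows that before rescaling $\Phi(\hat g)\gtrsim\lambda^{n-1}$. Hence $\lambda$ is bounded in all cases. Then $\sigma\gtrsim1$, so Lemma \ref{two} bounds $\Lambda$, and (\ref{jets}) bounds the whole jet of $\phi$. Thus $P$ is continuous.

\medskip
{\it Invariance of the integral.} Let $M$ be closed. The bundle of Weyl tensors has rank greater than $n$. By transversality, applied to the family $g_s$ in the proof of Lemma \ref{generic}, the metrics with nowhere vanishing Weyl tensor are dense. For these metrics $N(g)$ and $N(\hat g)$ are divergences of $C^2$ vector fields on $M$, so $\int_MJ_g(\phi)\,dV_g=0$. Since $J$ is continuous, this holds for all $g$. By (\ref{IJ}), $P$ satisfies (\ref{glob}).

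\subsection{The invariant has no decomposition.}\label{test}

Suppose that $U$ is a local conformal invariant, continuous if $n=5$, and that the integral of $N'=P-U$ over some $M$ is independent of the metric. Then $N'\sqrt{\det g}$ is a null Lagrangian. This property is preserved by reflections, so we may replace $U$ by its even part. Put
\[
d=1\ \text{ if }n=5,\qquad d=2\ \text{ if }n\ge6,\qquad m=n-2+d.
\]

If $n\ge6$, then $m=n$. By Lemma \ref{null}(c), $N'$ agrees almost everywhere with a locally bounded function $N''$ on $\mathcal J^m$ that is affine in $\partial^mg$.

If $n=5$, then $m=4$. The part of $N'$ of order $5$ is a linear function of $\gamma_5$ with constant coefficients, and it vanishes by invariance under $-\mathrm{Id}$. By Lemma \ref{null}(a) and homogeneity, $N''=N'$ is again affine in $\partial^mg$.

By (\ref{IJ}), $N-N'$ is conformally invariant off $Z$. So in both cases $L=N-N''$ is affine in $\partial^mg$, and for each $t$,
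\begin{equation}\label{Linv}
L\circ\rho_t=L\qquad\text{almost everywhere on }\mathcal J^m\setminus Z.
\end{equation}
We test this on three families of jets.

\medskip
{\it The test jets.} Put $h=x_1^{n-2-d}(dx_2^2-dx_3^2)$. Since $n-2-d\ge2$, we have $W'(h)\ne0$. Also $W'(\kappa^jh)=\kappa^jW'(h)$, so $W'(\kappa^dh)\ne0$ by $(*)$.

Choose a polynomial $p$ of degree $2d$ and numbers $t_1,t_2,t_3$ as follows.
\begin{itemize}
\item If $d=1$, take $p=t^2$ and $t_i=1,2,3$. Then $p'(t_i)^2=4p(t_i)$.
\item If $d=2$, take $p=\frac14t^4+\frac13t^3-t^2$ and its critical points $t_i=0,1,-2$. Then $p''(t_i)^2=4-12p(t_i)$, with values $4,9,36$.
\end{itemize}
Take $(\lambda_1,\lambda_2,\lambda_3)\ne0$ with $\sum\lambda_i=\sum\lambda_ip(t_i)=0$. The numbers $z_i=p^{(d)}(t_i)^2$ are positive and distinct, and $\sum\lambda_iz_i=0$. Since $n>4$, the function $z^{n/(2n-4)}$ is strictly concave. Hence
\begin{equation}\label{concave}
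\sum_i\lambda_i\,|p^{(d)}(t_i)|^{n/(n-2)}\ne0.
\end{equation}

For $\eps>0$ consider the $m$-jets
\[
g_{\eps,t}=\delta+\sum_{j=0}^{2d}\eps^{d-j}p^{(2d-j)}(t)\,\kappa^jh.
\]
The last term has degree $m$. In $\mathcal J^m$ we have $\partial_tg_{\eps,t}=\eps^{-1}\kappa g_{\eps,t}$, so $g_{\eps,t}=\rho_{t/\eps}g_{\eps,0}$. Moreover $\rho_t$ fixes terms of degree $m$. Removing the last term gives
\[
g^i_\eps:=\rho_{t_i/\eps}\big(g_{\eps,0}-\eps^{-d}p(t_i)\kappa^{2d}h\big)
=\delta+\sum_{j=0}^{d}\eps^{d-j}p^{(2d-j)}(t_i)\,\kappa^jh.
\]
For $d=2$ we have used $p'(t_i)=0$. These jets lie off $Z$, and they stay in a compact subset of $\mathcal J^m$ as $\eps\to0$.

In the first formula for $g^i_\eps$, replace $g_{\eps,0}$ by a nearby jet, and call the results $\tilde g^i$. Since $L$ is affine in $\partial^mg$, (\ref{Linv}) and the choice of the $\lambda_i$ give $\sum\lambda_iL(\tilde g^i)=0$ for almost every such jet. The function $N''$ is locally bounded, and $N$ is continuous off $Z$. Letting the nearby jet tend to $g_{\eps,0}$, we obtain
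\begin{equation}\label{bounded}
\sum_i\lambda_iN(g^i_\eps)=O(1)\qquad\text{as }\eps\to0.
\end{equation}

{\it The size of $N$ on the test jets.} We have $g^i_\eps(\eps y)=\delta+\eps^{k+2}h_i(y)$ componentwise, where
\[
h_i=\sum_{j\le d}p^{(2d-j)}(t_i)\kappa^jh.
\]
So $\eps^{j-k}w_j\to\partial^jW'(h_i)(0)$ for $j\le k$, and $w_{k+1}$ stays bounded. The limits are nonzero for $j=k-d$ and for $j=k$. Consequently
\[
r/\eps\to r_i>0,\qquad \mu\to\mu_i=a\,|p^{(d)}(t_i)|^{1/(n-2)},
\]
where $a>0$ does not depend on $i$. None of these limits depends on $\beta$.

Differentiate the definition of $r^{2q}$ and use $|w_j|\le m_j$. This gives $|\nabla r|\le k+O(\eps)$. We also have
\[
\nabla\log\Psi=-\beta\,\frac{\nabla r}{r}+O(1),\qquad \tfrac12\big|\nabla|w_{k-1}|^2\big|\le r|w_k|^2,
\]
\[
\tfrac12\Delta|w_{k-1}|^2=|w_k|^2+O(\eps),\qquad \Psi|w_k|^2=\mu^ns^{-\beta}(1+O(\eps)).
\]
Inserting these into $N=\dv X$ yields
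\[
\eps^\beta N(g^i_\eps)=\mu_i^n(\mu_ir_i)^{-\beta}(1+\theta_i),\qquad |\theta_i|\le k\beta+o(1).
\]

By (\ref{concave}), $\sum\lambda_i\mu_i^n\ne0$. We may therefore fix $\beta$, depending only on $n$, so small that $\eps^\beta|\sum\lambda_iN(g^i_\eps)|$ stays bounded away from zero as $\eps\to0$. This contradicts (\ref{bounded}), and Theorem \ref{counter} is proved. $\Box$

\end{document}
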